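# One estimate for the Dashti–Robinson a posteriori regularity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dashti and Robinson gave an explicit test on an approximate solution of the 3D Navier–Stokes equations that guarantees the existence of a strong solution. They also stated the converse: if a strong solution exists, the Galerkin approximations eventually pass the test. We derive both directions, with the original constants, from a single finite-dimensional estimate. The proof uses no local existence theorem, blow-up criterion, ODE comparison lemma or separate convergence estimate. One clause of the original statement cannot be proved: we show that the converse is false in every smooth bounded no-slip domain. The same argument restores it there when the residual is measured in $L^2(0,T;H)$.

## 1. Statement and context

Let $\Omega\subset\mathbb R^3$ be either a smooth bounded domain with no-slip conditions or a periodic box with zero-mean fields. Let $H$ and $V$ be the usual solenoidal $L^2$ and $H^1$ spaces, and let $\Pi$ be the Leray projection. The Stokes operator $A=-\Pi\Delta$ has domain $D(A)=H^2\cap V$. Write
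$$|\phi|=\|\phi\|_{L^2},\qquad \|\phi\|=|\nabla\phi|,\qquad B(\phi,\psi)=\Pi(\phi\cdot\nabla)\psi,\qquad B(\phi)=B(\phi,\phi).$$
Let $k$ be any constant for which the Hölder–Sobolev inequality
$$|B(\phi,\psi)|\le k\|\phi\|\,\|\psi\|^{1/2}|A\psi|^{1/2} \tag{1}$$
holds. This is the constant $k$ of [DR].

Fix $T,\nu>0$ and abbreviate $L^p(0,T;Y)$ to $L^pY$. Put
$$X=L^\infty V\cap L^2D(A),\qquad \|v\|_X=\|v\|_{L^\infty V}+\|Av\|_{L^2H},\qquad W=\{v\in X: v'\in L^2H\}.$$
Throughout, $u_0\in V$ and $f\in L^2H$. A *strong solution* is a function $u\in W$ with
$$u'+\nu Au+B(u)=f,\qquad u(0)=u_0.$$

Let $(e_j)$ be an orthonormal eigenbasis of $A$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. Let $P_n$ be the orthogonal projection onto the span of $e_1,\dots,e_n$, and let $Q_n=I-P_n$. The Galerkin approximations $u_n(t)\in P_nH$ solve
$$u_n'+\nu Au_n+P_nB(u_n)=P_nf,\qquad u_n(0)=P_nu_0. \tag{2}$$
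They exist on $[0,T]$, because $(B(\phi),\phi)=0$ gives $|u_n|\le|u_0|+\int_0^T|f|$.

For $v\in W$, define the residual and the size of the error by
$$r_v=v'+\nu Av+B(v)-f,\qquad \eta(v)=\|v(0)-u_0\|+\int_0^T\|r_v\|\,dt.$$
For $\mu>0$, define
$$a_\mu=\frac{27k^4}{4\mu^3},\qquad \gamma_\mu(\phi)=a_\mu\|\phi\|^4+\frac{k^2}{2\mu}\|\phi\|\,|A\phi|,$$
$$R_\mu(v)=(4a_\mu T)^{-1/4}\exp\Big(-\int_0^T\gamma_\mu(v)\,dt\Big).$$
The Dashti–Robinson test is $\eta(v)<R_\nu(v)$, that is,
$$\eta(v)<\frac1k\Big(\frac{\nu^3}{27T}\Big)^{1/4}\exp\Big(-\frac{k^2}{2}\int_0^T\Big[\frac{27k^2}{2\nu^3}\|v\|^4+\frac1\nu\|v\|\,|Av|\Big]dt\Big). \tag{3}$$

**Theorem 1.**

(i) *In either type of domain, if some $v\in W$ has $r_v\in L^1V$ and satisfies (3), then a strong solution exists.*

(ii) *If a strong solution $u$ exists, then $u_n\to u$ in $X$, in either type of domain. If moreover $\Omega$ is periodic and $f\in L^1V$, then $v=u_n$ satisfies the hypotheses of (i) for all large $n$.*

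By (1), $B$ maps bounded subsets of $X$ to bounded subsets of $L^2H$. The hypotheses of [DR, Theorem 6.1(i)] therefore imply $v\in W$ and $r_v\in L^1V$. Thus Theorem 1 contains the main theorem of [DR], their Theorem 6.1, except for its part (ii) in bounded domains. That remaining clause is false.

**Theorem 2.** *Let $\Omega$ be any smooth bounded no-slip domain, let $\nu>0$ and let $f=0$. There is a solenoidal $u_0\in C_c^\infty(\Omega)$ whose strong solution exists for all time, but such that, for every sufficiently large $T$, no Galerkin approximation satisfies (3).*

Here $\|r_{u_n}\|$ means $|\nabla r_{u_n}|$, whether or not $r_{u_n}\in V$. This reading is the most favourable to the claim. The full $H^1$ norm is larger, and $|A^{1/2}r|$ is infinite for $r\notin V$.

Changing the norm of the residual restores both directions.

**Theorem 3.** *In either type of domain, if some $v\in W$ satisfies*
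$$\|v(0)-u_0\|^2+\frac2\nu\int_0^T|r_v|^2\,dt<R_{\nu/2}(v)^2, \tag{4}$$
*then a strong solution exists. Conversely, if a strong solution exists, then $u_n$ satisfies (4) for all large $n$.*

### Previous work

Chernyshenko, Constantin, Robinson and Titi [CCRT] proved a test and its converse for periodic $H^m$ data with $m\ge3$. Dashti and Robinson [DR] treated $m=1,2$. All references to [DR], including the correction above, are to the arXiv version of January 2007.

Later work covers bounded sets of data [RS], fractional spaces down to $\dot H^{1/2}$ [MRS, BZ], and control inequalities [MP]. Brunk, Giesselmann and Tscherpel [BGT] give a periodic test in negative Sobolev norms, using the $L^\infty L^3$ regularity criterion. A textbook account is [RRS, Chapter 9].

The simplest proofs of the two-sided statement known to me follow [CCRT] and [DR], and have five components:

1. Local existence of strong solutions, with a blow-up criterion.
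2. An ODE comparison lemma.
3. An energy estimate for the difference of two solutions of the PDE, giving the test.
4. A second energy estimate, for $u-u_n$, giving Galerkin convergence.
5. Convergence of the Galerkin residual.

### What is new

We replace components 1–4 by one estimate for $u_n-P_nv$ and a short compactness argument, written out in full. That compactness argument is already part of the usual Galerkin proof of component 1.

The estimate bounds $u_n$ whenever $v$ passes the test, which gives existence. An exact solution passes the test trivially, and then the same estimate gives convergence.

The observation that makes this work is (8) below. Projecting $v$ adds only $o(1)$ to its residual *in the Galerkin system*, measured in the very norm that the test uses. This holds even in a bounded domain, where $B(v)$ need not belong to $V$. Consequently no constant is lost.

The robustness and convergence theorems [DR, Theorems 4.1 and 5.1] become special cases of Theorem 1. We also obtain the quasi-optimal bound $\|u_n-u\|_X\le K\|Q_nu\|_X$. To my knowledge, Theorem 2 is new.

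Several ingredients are borrowed. The Young splitting in Step 2 is that of [DR]. Comparing $u_n$ with the projection of an exact solution is classical in error analysis; see [H]. The treatment of component 5 follows [CCRT]. Robustness under forces measured in $L^2H$ is also known (see [RRS] and the work of Fursikov discussed in [DR]), so I claim no novelty for the choice of norm in Theorem 3.

## 2. Standard facts

We use the compact embedding $V\subset H$, the Sobolev inequalities, and the equivalence of $|A\phi|$ with the $H^2$ norm on $D(A)$; see [CF]. The projections $P_n$ and $Q_n$ are contractions in $H$, $V$ and $D(A)$. The eigenfunction expansion gives
$$\|P_n\phi\|\le\lambda_n^{1/2}|\phi|\quad(\phi\in H),\qquad \lambda_n^{1/2}\|Q_n\phi\|\le|AQ_n\phi|\quad(\phi\in D(A)). \tag{5}$$

Write $B(\phi)-B(\psi)=B(\phi,\phi-\psi)+B(\phi-\psi,\psi)$. Apply $H^2\subset L^\infty$ to the first term, and (1) with Poincaré's inequality to the second. This gives
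$$|B(\phi)-B(\psi)|\le C_0\,(|A\phi|+|A\psi|)\,\|\phi-\psi\|. \tag{6}$$

Finally, every $v\in W$ is continuous into $V$, and
$$\|Q_nv\|_X\to0. \tag{7}$$
Convergence in $L^2D(A)$ follows from Parseval's identity. Uniform convergence in $V$ holds because the coefficients $v_j=(v,e_j)$ satisfy
$$\sum_j\lambda_j\sup_t v_j^2\le\sum_j\lambda_j\int_0^T\Big(\frac{v_j^2}{T}+2|v_jv_j'|\Big)dt\le\int_0^T\Big(\frac{\|v\|^2}{T}+2|Av|\,|v'|\Big)dt<\infty.$$

## 3. Proof of Theorem 1

**Lemma.** *Let $v\in W$ have $r_v\in L^1V$ and satisfy (3). There is a constant $K$, independent of $n$, such that for all large $n$,*
$$\|u_n-v\|_X\le K\big(\eta(v)+\|Q_nv\|_X\big).$$

*Proof.* **Step 1: project.** Put $p=P_nv$ and $w=u_n-p$. Apply $P_n$ to the definition of $r_v$ and subtract from (2). We obtain an ODE in $P_nH$:
$$w'+\nu Aw+P_n\big[B(p,w)+B(w,w)+B(w,p)\big]=g,$$
where $g=P_n[B(v)-B(p)]-P_nr_v$. By (5) and (6),
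$$\big\|P_n[B(v)-B(p)]\big\|\le2C_0\,|Av|\,\lambda_n^{1/2}\|Q_nv\|\le2C_0\,|Av|\,|AQ_nv|. \tag{8}$$
Hence
$$\|w(0)\|+\int_0^T\|g\|\,dt\le\eta_n:=\eta(v)+2C_0\|v\|_X\|Q_nv\|_X,$$
and $\eta_n\to\eta(v)$ by (7).

**Step 2: take the inner product with $Aw$.** By (1), the three nonlinear terms contribute at most
$$k\|p\|\,\|w\|^{1/2}|Aw|^{3/2}+k\|w\|^{3/2}|Aw|^{3/2}+k\|w\|\,\|p\|^{1/2}|Ap|^{1/2}|Aw|.$$
Apply $xz^{3/2}\le\frac\mu4z^2+\frac{27}{4\mu^3}x^4$ to the first two terms and $xz\le\frac\mu2z^2+\frac1{2\mu}x^2$ to the third, with $z=|Aw|$. Since $\gamma_\mu(p)\le\gamma_\mu(v)$, for every $\mu>0$ we get
$$\frac12\frac d{dt}\|w\|^2+(\nu-\mu)|Aw|^2\le\big(\gamma_\mu(v)+a_\mu\|w\|^4\big)\|w\|^2+(g,Aw). \tag{9}$$
Moreover $(g,Aw)\le\|g\|\,\|w\|$, because $g\in P_nH$.

**Step 3: integrate.** Write $R=R_\nu(v)$ and $\beta(t)=\int_0^t\gamma_\nu(v)\,ds$. Fix $\theta<1$ with $\eta(v)<\theta R$, and take $n$ so large that $\eta_n<\theta R$. For $0<\varepsilon<\theta R-\eta_n$, set
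$$y(t)=\|w(t)\|+\int_t^T\|g\|\,ds+\varepsilon.$$
This function is positive and absolutely continuous, and $y(0)\le\eta_n+\varepsilon<\theta R$.

With $\mu=\nu$, inequality (9) gives $y'\le\gamma_\nu(v)y+a_\nu y^5$ almost everywhere. (On the set where $w=0$, the derivative of $\|w\|$ vanishes almost everywhere.) Therefore
$$\big(e^{4\beta}y^{-4}\big)'\ge-4a_\nu e^{4\beta(T)}=-\frac1{TR^4},$$
and so
$$e^{4\beta(T)}y(t)^{-4}\ge y(0)^{-4}-R^{-4}\ge(1-\theta^4)\,y(0)^{-4}. \tag{10}$$
Letting $\varepsilon\to0$ gives
$$\sup_t\|w\|\le e^{\beta(T)}(1-\theta^4)^{-1/4}\,\eta_n.$$

Now integrate (9) with $\mu=\nu/2$, using this bound and $\eta_n<R$. This gives $\int_0^T|Aw|^2\,dt\le C\eta_n^2$, with $C$ independent of $n$. Since $u_n-v=w-Q_nv$, the lemma follows. ∎

*Proof of Theorem 1(i).* By the lemma, $(u_n)$ is bounded in $X$. By (1) and (2), $(u_n')$ is then bounded in $L^2H$. The Arzelà–Ascoli theorem gives a subsequence converging in $C([0,T];H)$ to some $u$, with $u(0)=u_0$. By weak compactness, $u\in W$.

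Since $\|\phi\|^2\le|\phi|\,|A\phi|$, the subsequence also converges in $L^2V$. Hence $B(u_n)\to B(u)$ in $L^1H$, by (6). Pair (2) with a fixed $e_j$, integrate over $[0,t]$ and pass to the limit. This shows that $u$ is a strong solution. ∎

*Proof of Theorem 1(ii).* Since $\eta(u)=0$, the lemma applies to $v=u$ and gives
$$\|u_n-u\|_X\le K\|Q_nu\|_X\to0.$$
In particular $\inf_nR_\nu(u_n)>0$. The initial error $\|Q_nu_0\|$ tends to zero, and by (2),
$$r_{u_n}=Q_n[B(u)-f]+Q_n[B(u_n)-B(u)]. \tag{11}$$

In the periodic case, $\Pi$ commutes with derivatives and $V=H\cap H^1$. So for $\phi,\psi\in D(A)$ we have $B(\phi,\psi)\in V$, and
$$\|B(\phi,\psi)\|\le\|\nabla\phi\|_{L^4}\|\nabla\psi\|_{L^4}+\|\phi\|_{L^\infty}|\nabla^2\psi|\le C|A\phi|\,|A\psi|. \tag{12}$$
Thus $B(u)\in L^1V$ and $B(u_n)\to B(u)$ in $L^1V$. Both terms in (11) therefore tend to zero in $L^1V$, the first by dominated convergence. Hence $\eta(u_n)\to0$, and (3) holds for all large $n$. ∎

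This completes the proof of the main theorem. The remaining sections treat the no-slip converse and the second-order version.

## 4. The converse in a no-slip domain

The proof in [DR] infers $B(u_n)\in V$ from an $H^1$ bound. However, the Leray projection does not preserve the no-slip condition. We measure this obstruction with a bounded-domain analogue of the integral identities of Dobrokhotov and Shafarevich [DS].

*Proof of Theorem 2.* **A lower bound for the residual.** For vector fields $z\in H^1(\Omega)$ and $\phi\in H$, define
$$\ell(z)=\frac12\int_\Omega(x_2^2-x_1^2)(\partial_1z_2-\partial_2z_1)\,dx,\qquad M(\phi)=\int_\Omega\phi_1\phi_2\,dx.$$
Then $|\ell(z)|\le C_1|\nabla z|$ with $C_1=C_1(\Omega)$, and $\ell$ vanishes on gradients. For $z\in H_0^1$, integration by parts gives
$$\ell(z)=\int_\Omega z\cdot\nabla(x_1x_2)\,dx.$$
In particular, $\ell$ vanishes on $V$.

Let $\phi\in P_nH$. The field $(\phi\cdot\nabla)\phi$ is smooth on $\overline\Omega$, vanishes on the boundary, and differs from $B(\phi)$ by a smooth gradient. Hence
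$$\ell(B(\phi))=\int_\Omega\big((\phi\cdot\nabla)\phi\big)\cdot\nabla(x_1x_2)\,dx=-2M(\phi).$$
Since $f=0$, we have $r_{u_n}=B(u_n)-P_nB(u_n)$, and the last term lies in $V$. Consequently
$$\|r_{u_n}(t)\|\ge\frac2{C_1}\,|M(u_n(t))|. \tag{13}$$

**The initial datum.** Choose $0\ne\zeta\in C_c^\infty(\Omega)$ and put
$$u_0=(\partial_3\zeta,\ \partial_3\zeta,\ -\partial_1\zeta-\partial_2\zeta).$$
This field is solenoidal, and $M(u_0)=|\partial_3\zeta|^2>0$. Scale $\zeta$ so that $k\lambda_1^{-1/4}\|u_0\|\le\nu/2$. Pairing (2) with $Au_n$ and using (1) gives
$$\frac12\frac d{dt}\|u_n\|^2+\big(\nu-k\lambda_1^{-1/4}\|u_n\|\big)|Au_n|^2\le0.$$
So $\|u_n\|$ is nonincreasing and $\nu\int_0^\infty|Au_n|^2\,dt\le\|u_0\|^2$. The compactness argument in the proof of Theorem 1(i) gives a strong solution $u$ on every $[0,T]$. By Theorem 1(ii), $u_n\to u$ in $X$ on each such interval.

**Failure of the test.** For $T\ge1$, inequality (13) gives
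$$\eta(u_n)\ge m_n:=\|Q_nu_0\|+\frac2{C_1}\int_0^1|M(u_n(t))|\,dt.$$
Each $m_n$ is positive, since either $Q_nu_0\ne0$ or $M(u_n(0))=M(u_0)>0$. Also
$$m_n\to\frac2{C_1}\int_0^1|M(u(t))|\,dt,$$
and this limit is positive because $M(u(t))$ is continuous and positive at $t=0$. Thus $m=\inf_nm_n$ is positive and independent of $T$.

On the other hand, $R_\nu(u_n)\le(4a_\nu T)^{-1/4}$. Once $T$ is so large that this is below $m$, the test (3) fails for every $n$. ∎

*Proof of Theorem 3.* Suppose that $v$ satisfies (4), and define $w$ and $g$ as in Step 1. Inequality (9) does not require $r_v\in L^1V$. Use it with $\mu=\nu/2$ and the bound $(g,Aw)\le\frac\nu4|Aw|^2+\frac1\nu|g|^2$. The positive function $y$ defined by
$$y(t)^2=\|w(t)\|^2+\frac\nu2\int_0^t|Aw|^2\,ds+\frac2\nu\int_t^T|g|^2\,ds+\frac1n$$
then satisfies $y'\le\gamma_{\nu/2}(v)y+a_{\nu/2}y^5$.

By (6), $|g|\le|r_v|+2C_0|Av|\,\|Q_nv\|_X$. So (4) and (7) give $\limsup_ny(0)<R_{\nu/2}(v)$. The integration (10), with $\nu/2$ in place of $\nu$, now bounds $y$ uniformly for large $n$. Hence $(u_n)$ is bounded in $X$, and a strong solution exists as before.

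Conversely, let $u$ be a strong solution. By Theorem 1(ii), $u_n\to u$ in $X$. Hence $\inf_nR_{\nu/2}(u_n)>0$, and (6) gives $B(u_n)\to B(u)$ in $L^2H$. By (11), the left side of (4) with $v=u_n$ tends to zero. ∎

## 5. The second-order version

The same three steps prove the companion result [DR, Theorem 6.2]. Let $\Omega$ be periodic, and put
$$V^m=D(A^{m/2}),\qquad\|\phi\|_m=|A^{m/2}\phi|,\qquad X_2=L^\infty V^2\cap L^2V^3.$$
As in [DR], let $c,c'$ be constants in the standard inequalities
$$|(B(\psi,\phi),A^2\psi)|\le c\|\phi\|_3\|\psi\|_2^2,\qquad|(B(\phi,\psi),A^2\psi)|\le c'\|\phi\|_3\|\psi\|_2^2.$$

**Theorem 4.** *Let $u_0\in V^2$ and $f\in L^2V\cap L^1V^2$. Suppose that $v\in X_2$ has $r_v\in L^2V\cap L^1V^2$ and*
$$\eta^{(2)}(v):=\|v(0)-u_0\|_2+\int_0^T\|r_v\|_2\,dt<S(v):=\frac1c\sqrt{\frac{2\nu}T}\exp\Big(-(c+c')\int_0^T\|v\|_3\,dt\Big).$$
*Then a strong solution exists in $X_2$. Conversely, if such a solution exists, then $u_n$ satisfies this condition for all large $n$.*

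The display in [DR, Theorem 6.2] has a square on the first term and $u_n$ in place of $v$ on the right. These are misprints; the form above is that of their Theorem 4.2, from which they derive it.

*Proof.* By (12), $v'\in L^2V$. Applying (7) to $A^{1/2}v$ gives $P_nv\to v$ in $X_2$. Since $H^2$ is an algebra, $B:X_2\times X_2\to L^1V^2$ is bounded. With $w$ and $g$ as in Step 1, it follows that
$$\|w(0)\|_2+\int_0^T\|g\|_2\,dt\le\eta^{(2)}(v)+o(1).$$
Pairing the equation for $w$ with $A^2w$ replaces (9) by
$$\frac12\frac d{dt}\|w\|_2^2+(\nu-\mu)\|w\|_3^2\le\Big((c+c')\|v\|_3+\frac{c^2}{4\mu}\|w\|_2^2\Big)\|w\|_2^2+\|g\|_2\|w\|_2.$$
In Step 3, take $y=\|w\|_2+\int_t^T\|g\|_2\,ds+\varepsilon$ and $\beta(t)=(c+c')\int_0^t\|v\|_3\,ds$. With $\mu=\nu$,
$$\big(e^{2\beta}y^{-2}\big)'\ge-\frac{c^2}{2\nu}e^{2\beta(T)}=-\frac1{T\,S(v)^2}.$$
Integrating as in (10), and then using $\mu=\nu/2$, gives
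$$\limsup_n\|u_n-v\|_{X_2}\le K\,\eta^{(2)}(v).$$
So $(u_n)$ is bounded in $X_2$, and the limit constructed in Section 3 lies in $X_2$.

For the converse, take $v=u$ to get $u_n\to u$ in $X_2$. Then $\inf_nS(u_n)>0$. Identity (11) and the continuity of $B:X_2\to L^1V^2$ give $\eta^{(2)}(u_n)\to0$. ∎
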